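\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{{\cal C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\LARGE \bf The Complete Polyvector Action and Relativistic Dynamics in Flat and Curved Clifford Space}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

The polyvector action of a point particle is studied with its mass shell constraint imposed in every grade and with no part of the momentum discarded. It is shown that in any dimension and signature, on a dense open part of the mass shell, the action reduces to an unconstrained Stueckelberg action whose evolution parameter is a polyvector. In spacetime one obtains two Stueckelberg particles, and every 4-momentum occurs, including the spacelike ones. All frame fields and abelian gauge fields on the Clifford space of spacetime that keep the constraints first class are then determined. The gauge field has to be flat, while the geometry is given by a constant symmetric $12\times12$ matrix. In these backgrounds the action reduces to an unconstrained action with interactions.

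\section{Introduction}

In relativistic dynamics the four coordinates of a particle evolve independently in an invariant parameter, and the mass is fixed only by the initial data ($^{1}$). Pav\v si\v c ($^{2}$) proposed to derive this theory from Clifford algebra. Position and momentum become polyvectors $X$ and $P$, and the pseudoscalar part of $X$ serves as a clock. The mass shell of such a particle can be understood in two ways:

\ (i) Only the {\it scalar part} of a square of $P$ is fixed. This choice is made in the later work on flat and curved Clifford space ($^{3}$). There is a single constraint, and the Stueckelberg theory is obtained by eliminating it.

(ii) The {\it Clifford square} is fixed, $P^2=K$, grade by grade. This is the original proposal ($^{2}$), with $K=0$; see also the book ($^{4}$). The reduction in ref.\ ($^{2}$) rests on the assertion that the constraint removes the scalar, bivector and pseudovector parts of $P$. The assertion is not correct. With the usual basis vectors $e_\mu$ and pseudoscalar $e_5$, the polyvector
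\be
 P=(e_1+e_5)(1+e_0) \label{ex}
\ee
satisfies $P^2=(e_1+e_5)^2(1-e_0)(1+e_0)=0$. It has a bivector part, a pseudovector part and a spacelike vector part. The reduction was thus obtained only for a special family of free motions.

This paper treats the complete theory (ii). In Sec.~3 I reduce it to the Stueckelberg form by an off-shell change of variables, valid in every dimension and signature. In Sec.~4 I find all the frame fields and gauge fields to which it can be coupled in four dimensions, and extend the reduction to them.

Matrix constraints with matrix multipliers have appeared elsewhere. Rudychev and Sezgin ($^{5}$) used them for superparticles with $p$-form coordinates. The closest work is that of Gomis, Joung, Kleinschmidt and Mkrtchyan ($^{6}$), who analysed such a constraint on $su(N,N)$, counted the degrees of freedom, and also treated a coloured anti-de Sitter background. Square roots of $-1$ in Clifford algebras were classified in ref.\ ($^{7}$). Section 2 is preparation of this kind, and I claim no novelty for it. A restriction on backgrounds similar in spirit to that of Sec.~4 is known for supergravity in tensorial superspace ($^{8}$). To my knowledge the results of Secs.~3 and 4 are new. Their derivation uses one substantial published theorem ($^{9}$), which is stated in Sec.~4.2.

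\section{The polyvector constraint}

\subsection{The action and its mass shell}

Let $\C$ be the real Clifford algebra of a space of dimension $n\ge2$ with any nondegenerate signature. Write $\la A\ra$ for the scalar part and $\{A,B\}=AB+BA$. The form $\la AB\ra$ is symmetric and nondegenerate. For a real constant $K$ consider
\be
 I=\int\dd\tau\,\Big\la P\dot X-\tfrac12\lambda(P^2-K)\Big\ra \label{act}
\ee
where $X$, $P$ and $\lambda$ are polyvectors. The equations of motion are
\be
 \dot P=0,\qquad \dot X=\tfrac12\{\lambda,P\},\qquad P^2=K \label{eom}
\ee
For any polyvector $\varepsilon(\tau)$ the transformation
\be
 X\to X+\tfrac12\{\varepsilon,P\},\qquad \lambda\to\lambda+\dot\varepsilon \label{gauge}
\ee
changes the Lagrangian by the derivative of $\frac12\la\varepsilon(P^2+K)\ra$.

The action of ref.\ ($^{2}$) is polyvector valued and has a scalar multiplier. Its variation gives $\dot P=0$, $\dot X=\lambda P$ and $P^2=0$. These are eqs.\ (\ref{eom}) for $K=0$ in a gauge with scalar $\lambda$, which (\ref{gauge}) can always reach.

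The complexification of $\C$ is the algebra of $N\times N$ matrices, or a sum of two such algebras, with $N$ even. Define the {\it mass shell} $\Sigma$ as the set of $P\in\C$ which in each summand are conjugate to the block matrix
\be
 P_0=\begin{pmatrix}0&1\\K&0\end{pmatrix}
\ee
By the Jordan form, these are the solutions of $P^2=K$ that have, in each summand, trace zero if $K\neq0$ and rank $N/2$ if $K=0$. The other solutions form conjugacy classes of lower dimension and will be left aside.

The matrices $\{\lambda,P_0\}$ are exactly those of the form $\left(\begin{smallmatrix}a&b\\Kb&a\end{smallmatrix}\right)$, and so are the matrices commuting with $P_0$. At $P\in\Sigma$, therefore, the differential of $P^2$ has rank $2^{n-1}$, and the conjugacy class of $P$ has dimension $2^{n-1}$. It follows that $\Sigma$ is a manifold of dimension $2^{n-1}$, on which the constraint is regular. The multiplier then merely restricts the integral of $\la P\,\dd X\ra$ to curves with $P\in\Sigma$. We shall work with this restricted one-form.

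\subsection{The algebra of spacetime}

Take $n=4$ with signature $(+---)$, and $e_5=e_0e_1e_2e_3$, so that $e_5^2=-1$. Expand
\be
 P=\mu+p+S+e_5\pi+me_5,\qquad X=\sigma+x+\alpha+e_5\xi+se_5
\ee
where $p,\pi,x,\xi$ are vectors and $S,\alpha$ are bivectors.

Here $\C$ is the algebra of $2\times2$ quaternionic matrices. In its complex form the rank and the multiplicities of real eigenvalues are even, and the other eigenvalues come in conjugate pairs. Hence $\Sigma$ consists of {\it all} nonscalar solutions of $P^2=K$, and $\mu=0$ on $\Sigma$.

The five numbers $e_i$, $i=0,1,2,3,5$, anticommute. With respect to them $U=p+me_5$ is a vector and $B=S+e_5\pi$ is a bivector, and
\be
 (U+B)^2=U^2+\la B^2\ra+2\,U\wedge B+B\wedge B \label{five}
\ee
The product of all five $e_i$ is $-1$. Therefore $U\wedge B$ is a combination of the $e_i\wedge e_j$, and $B\wedge B$ is a combination of the $e_i$. The two have to vanish separately.

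Introduce an index $A=0,1,2,3,5,6$ and put
\be
 e_{ij}=e_i\wedge e_j,\quad e_{i6}=-e_{6i}=e_i,\quad X=\sigma+\tfrac12X^{AB}e_{AB},\quad P_{AB}=\la Pe_{AB}\ra
\ee
In particular $X^{\mu6}=x^\mu$, $X^{5\mu}=\xi^\mu$, $X^{56}=s$, and $P_{\mu6}=p_\mu$, $P_{5\mu}=\pi_\mu$, $P_{56}=-m$. The equations $U\wedge B=B\wedge B=0$ are the Pl\"ucker relations $P_{[AB}P_{CD]}=0$. They say that $P_{AB}=u_Av_B-u_Bv_A$, briefly $P=u\wedge v$. For a symmetric form $g$ on the covectors $u,v$ define
\be
 H_g(u\wedge v)=g(u,v)^2-g(u,u)\,g(v,v)
\ee
The scalar part of (\ref{five}) is $H_\eta$ with $\eta={\rm diag}(1,-1,-1,-1,-1,-1)$. So $\Sigma$ is given by
\be
 \mu=0,\qquad P=u\wedge v\neq0,\qquad H_\eta=K \label{shell}
\ee
Where $m\ne0$ we may take
\be
 u=(p_\mu,-m,0),\qquad v=(-\pi_\mu/m,0,1) \label{uv}
\ee
and (\ref{shell}) becomes
\be
 mS=p\wedge\pi,\qquad m^4-(p^2+\pi^2-K)\,m^2-D=0 \label{quartic}
\ee
with $D=(p\wedge\pi)^2=(p\cdot\pi)^2-p^2\pi^2$. The mass shell has eight dimensions. The momenta kept in ref.\ ($^{2}$) form the four-dimensional subset with $\pi=0$ and $S=0$.

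\section{The unconstrained action from the complete polyvector action}

\subsection{Arbitrary dimension and signature}

Let $J$ be the unit pseudoscalar if $n$ is even, and a unit basis vector if $n$ is odd. Write $J^2=-\epsilon$, where $\epsilon=\pm1$. Let $\C_+$ and $\C_-$ consist of the polyvectors that commute and anticommute with $J$. For even $n$ they are the even and the odd polyvectors. In either case some unit basis vector $e$ anticommutes with $J$. Multiplication by $e$ interchanges $\C_+$ and $\C_-$, so both have dimension $2^{n-1}$. Decompose
\be
 P=Q+JM,\qquad X=Y+JT,\qquad Q,Y\in\C_-,\quad M,T\in\C_+
\ee
Then $P^2=Q^2-\epsilon M^2+J[M,Q]$, and the constraint splits into
\be
 \epsilon M^2=Q^2-K,\qquad [M,Q]=0 \label{split}
\ee
Thus $M$ is a polyvector mass.

Call $P$ {\it generic} if the linear map $Z\mapsto\{M,Z\}$ is invertible on $\C$. Its determinant $\Delta(P)$ is a polynomial, so the generic points form an open set. To see that they are dense in $\Sigma$, choose complex numbers $t$ and $m\ne0$ with $t^2e^2-\epsilon m^2=K$, and put $P_1=te+mJ$. Then $P_1^2=K$ and $\Delta(P_1)\ne0$. Each of $e,J$ anticommutes with the other, so $P_1$ is traceless in every summand. If $K=0$, the relation $\{P_1,te-mJ\}=4\epsilon m^2$ shows that its rank is $N/2$. Hence $P_1$ is conjugate to $P_0$.

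Suppose now that $\Delta$ vanished on a neighbourhood of some $P$ in $\Sigma$. The rational function $\Delta(hPh^{-1})$ would vanish for all real $h$ near $1$, and therefore for all invertible complex $h$. This contradicts $\Delta(P_1)\ne0$.

At a generic point the first equation (\ref{split}) implies the second, because it gives
\be
 \{M,[M,Q]\}=[M^2,Q]=0
\ee
By the implicit function theorem the first equation determines $M$ locally as a function of $Q$. So the components of $Q$ are free coordinates on $\Sigma$.

Next replace $T$ by the unique $\Theta\in\C_+$ satisfying
\be
 T=\tfrac12\{M,\Theta\} \label{theta}
\ee
The scalar part is cyclic, so that $\la MT\ra=\la M^2\Theta\ra$ and $\la T\,\dd M\ra=\frac12\la\Theta\,\dd(M^2)\ra$. Consequently
\be
 \la M\,\dd T\ra=\dd\la MT\ra-\la T\,\dd M\ra=\tfrac12\la M^2\dd\Theta\ra+\tfrac12\dd\la M^2\Theta\ra
\ee
Elements of $\C_-$ have no scalar part, whence $\la P\,\dd X\ra=\la Q\,\dd Y\ra-\epsilon\la M\,\dd T\ra$. Using (\ref{split}) and dropping the exact term we obtain
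\be
 I=\int\dd\tau\,\Big\la Q\dot Y-\tfrac12\dot\Theta\,(Q^2-K)\Big\ra \label{multi}
\ee
No equation of motion for $X$ or $P$ other than the constraint has been used.

A transformation (\ref{gauge}) with $\varepsilon\in\C_+$ shifts $\Theta$ by $\varepsilon$. We may therefore choose $\Theta=\Lambda\tau$ with a scalar constant $\Lambda$. No equation is lost, since the $\Theta$ equation $\dd Q^2/\dd\tau=0$ follows from $\dot Q=0$. The action becomes
\be
 I=\int\dd\tau\,\Big[\la Q\dot Y\ra-\frac\Lambda2\big(\la Q^2\ra-K\big)\Big] \label{st}
\ee
We have proved the first result.

\medskip
{\it For every $n\ge2$, every signature and every real $K$, near each point of a dense open subset of $\Sigma$, the polyvector action equals the unconstrained action (\ref{multi}) up to a boundary term. In the gauge $\Theta=\Lambda\tau$ it is the Stueckelberg action (\ref{st}) for $2^{n-1}$ independent coordinates. For even $n$ the reduction is covariant under proper Lorentz transformations, and these coordinates are the odd part of $X$.}

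\subsection{Relativistic dynamics in spacetime}

In spacetime, for $K\ge0$, the reduction can be made global. We have $Q=p+e_5\pi$, $Y=x+e_5\xi$ and $M=m-e_5S$. The part $m\ne0$ of $\Sigma$ is dense, by the argument used above for $\Delta$.

Consider (\ref{quartic}) as an equation for $m^2>0$. If $D>0$ it has exactly one root. If $D=0$ it has one precisely when $p^2+\pi^2>K$. If $D<0$, then $p$ and $\pi$ span a spacelike plane, all the terms of the equation are positive, and there is no root. Hence the part $m\ne0$ of $\Sigma$ consists of two copies, $m>0$ and $m<0$, of the set
\be
 {\cal U}=\{D>0\}\cup\{D=0,\ p^2+\pi^2>K\}
\ee
This set is open, because at a point of its second part $p$ or $\pi$ is timelike, so that $D\ge0$ nearby.

On $\cal U$ we have $(M-m)^2=-S^2=-D/m^2\le0$. All eigenvalues of $M$ thus have real part $m$, and no two of them add up to zero. So every point with $m\neq0$ is generic, and on each copy of $\cal U$ eq.\ (\ref{st}) reads
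\be
 I=\int\dd\tau\Big[p\cdot\dot x-\frac\Lambda2(p^2-K)\Big]+\int\dd\tau\Big[\pi\cdot\dot\xi-\frac\Lambda2\pi^2\Big] \label{two}
\ee
Given any $p$, a timelike $\pi$ with $\pi^2>K$, not parallel to $p$ if $p\ne0$, puts $(p,\pi)$ in $\cal U$.

\medskip
{\it For $K\ge0$ and $m\neq0$ the complete polyvector action is the Stueckelberg action for $x^\mu$ plus a second, decoupled one for $\xi^\mu$, with $(p,\pi)\in{\cal U}$. Every value of $p^\mu$ occurs.}
\medskip

The truncated action of ref.\ ($^{2}$) gives $p^2=K+m^2$, and so reaches only the Stueckelberg motions with $p^2\ge K$. The others require $\pi\ne0$, as in (\ref{ex}). In our gauge (\ref{theta}) gives $s=\Lambda m\tau$ and $\alpha=\Lambda\tau S$. The first relation is the clock of DeWitt and Rovelli ($^{10}$), as identified in ref.\ ($^{2}$). The second shows that the bivector coordinates are clock variables too.

\section{The polyvector action in curved Clifford space}

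We continue with the algebra of spacetime and any real $K$. A {\it background} is a smooth 16-dimensional manifold with a one-form ${\cal A}$ and a frame of vector fields $E_a$, depending linearly on $a\in\C$. From the canonical momentum ${\cal P}$ we form the polyvector $\Pi$ by
\be
 \Pi(a)\equiv\la\Pi a\ra=({\cal P}-{\cal A})(E_a)
\ee
and we impose $\Pi^2=K$. The background is called {\it consistent} if the surface $\Pi\in\Sigma$ is first class. This is the condition for the gauge symmetry (\ref{gauge}) to survive. All considerations in this section are local.

Let $V={\mathbb R}^6$. As in Sec.~2.2, polyvectors without scalar part are identified with elements of $\Lambda^2V$, and momenta with elements of $\Lambda^2V^*$. From now on the wedge refers to these spaces. We write $(au)^A=a^{AB}u_B$, and note that for $u\neq0$ the equation $au=0$ means $a\in\Lambda^2\ker u$. A general basis of $V$ is denoted by $f_1,\dots,f_6$, and its dual basis by $f^1,\dots,f^6$.

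The following remark will be used twice:
\begin{itemize}
\item[$(*)$] {\it A two-form $\Phi$ on $\Lambda^2V$ which vanishes on all pairs $(f_1\wedge f_2,\,f_1\wedge f_3)$ is zero.}
\end{itemize}
Indeed, polarization in $f_1$ shows that $\Phi(y_1\wedge y_2,y_3\wedge y_4)$ is antisymmetric in $y_1,y_3$, and hence totally antisymmetric. It is then symmetric under the exchange of the two pairs. Being a two-form, it is also antisymmetric under that exchange.

\subsection{The gauge field}

Put $F=\dd{\cal A}$ and $[E_a,E_b]=E_{c(a,b)}$. The Poisson brackets are
\be
 [\Pi(a),\Pi(b)]_{\rm PB}=F(E_a,E_b)-\Pi(c(a,b)) \label{pb}
\ee
Consistency means that (\ref{pb}) vanishes whenever $\Pi\in\Sigma$ and $a,b$ are normal to $\Sigma$ at $\Pi$. The point $-\Pi$ also lies on $\Sigma$ and has the same normal space. So the two terms vanish separately.

Let $\Pi=u\wedge v$, and let $W\subset V$ be the four-dimensional common kernel of $u$ and $v$. A tangent vector has the form $\delta u\wedge v+u\wedge\delta v$. The normal space therefore contains the scalar $1$ and all of $\Lambda^2W$.

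Take a basis in which $f_1,f_2,f_3$ span a negative definite subspace. The span $L$ of $f^4,f^5,f^6$ then has signature $(+--)$. Every element of $\Lambda^2L$ is simple, and $H_\eta$ is nondegenerate and indefinite on $\Lambda^2L$. Hence $\Sigma\cap\Lambda^2L$ spans $\Lambda^2L$. At all its points $1$, $a=f_1\wedge f_2$ and $b=f_1\wedge f_3$ are normal to $\Sigma$. We conclude that $F(E_1,E_a)=F(E_a,E_b)=0$ and
\be
 (f^5\wedge f^6)\big(c(f_1\wedge f_2,\,f_1\wedge f_3)\big)=0 \label{tors}
\ee
These equations are rational in the basis and hold for an open set of bases, so they hold for all bases. By $(*)$ we have $F=0$, and a gauge transformation makes ${\cal A}=0$.

\subsection{The frame field}

Choose coordinates with $E_1=\p/\p\sigma$. One of the constraints is then ${\cal P}_\sigma=0$. Being first class, it generates a flow that preserves the constraint surface, and this flow is translation in $\sigma$. The remaining constraints are thus those of a 15-dimensional space. Its frame $E_a$, $a\in\Lambda^2V$, is obtained by fixing $\sigma$ and dropping the $\sigma$ components. The reduced constraints are first class exactly when the original ones are. By the argument of Sec.~4.1 the reduced frame satisfies (\ref{tors}).

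A frame labelled by $\Lambda^2V$, taken up to the action of $GL(V)$, is known as an {\it almost spinorial structure}. Let ${\cal T}$ be the space of antisymmetric bilinear maps $\Lambda^2V\times\Lambda^2V\to\Lambda^2V$. Let ${\cal T}_0$ be the subspace of the maps
\be
 (a,b)\mapsto\omega(a)\cdot b-\omega(b)\cdot a \label{t0}
\ee
where $\omega:\Lambda^2V\to gl(V)$ is linear and the dot is the natural action on $\Lambda^2V$. The theorem we need ($^{9}$) has three parts:
\begin{itemize}
\item[(a)] ${\cal T}/{\cal T}_0$ is an irreducible $GL(V)$-module. (Its dimension is $1575-525=1050$.)
\item[(b)] If $c\in{\cal T}_0$ at every point, the structure is flat. That is, there are local coordinates $X^{AB}$ and a matrix $h(X)\in GL(V)$ such that $E_a$ has the components $h^A{}_Ch^B{}_D\,a^{CD}$.
\item[(c)] The changes between such coordinates form a local Lie group with the 66-dimensional Lie algebra $so(6,6)$.
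\end{itemize}

The maps $c$ that obey (\ref{tors}) for all bases form a $GL(V)$-invariant subspace of ${\cal T}$, which is obviously not all of ${\cal T}$. This subspace contains ${\cal T}_0$. Indeed, for $a=f_1\wedge f_2$ and $b=f_1\wedge f_3$ every term of (\ref{t0}) retains one of the factors $f_1,f_2,f_3$, and is annihilated by $f^5\wedge f^6$. By (a) the subspace equals ${\cal T}_0$, and so (b) applies.

Let $P_{AB}$ be the momenta conjugate to the flat coordinates. The constraints now read
\be
 {\cal P}_\sigma=0,\qquad P=u\wedge v\ne0,\qquad H_g=K \label{curved}
\ee
where $g(X)=h\eta h^T$ is a Lorentzian form on $V^*$. It remains to find $g$.

\subsection{The metric}

The Pl\"ucker relations commute among themselves, and their differentials span the six-dimensional space $\Lambda^2W$. The differential of $H_g$ is independent of them, since otherwise $u,v$ would span a totally null plane. Let $\p_a$ denote the derivative along the constant bivector $a$, at fixed $u$ and $v$. The constraints (\ref{curved}) are first class if and only if
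\be
 \p_aH_g(u\wedge v)=0\quad\mbox{whenever}\quad au=av=0,\ \ H_g=K \label{fc}
\ee
Write $k_a=\p_ag$. We first turn (\ref{fc}) into a linear equation and then solve it.

\paragraph{Reduction to a linear equation}
Suppose $K\neq0$, and take $a=f_1\wedge f_2$, $u=f^5$, $v=f^6$. By homogeneity in $u$ we have $\p_aH_g=0$ for the open set of bases on which $H_g$ has the sign of $K$, and hence for all bases. So for $K\ne0$ the restriction $H_g=K$ in (\ref{fc}) can be dropped. In particular, for every $K$ the equation holds where $H_g=0$.

Let $u\neq0$ be null and let $a$ be simple with $au=0$. The kernel of $a$ has four dimensions, so it contains a $v$ orthogonal to $u$ and not parallel to it. Then $H_g=0$, and $g(v,v)\ne0$ because $g$ is Lorentzian. Equation (\ref{fc}) becomes $k_a(u,u)\,g(v,v)=0$. By linearity, $k_a(u,u)=0$ for every null $u$ and every $a$ with $au=0$.

The solutions of $au=0$ are the contractions $a=\iota_u\rho$ of trivectors $\rho$. For fixed $\rho$ the cubic polynomial $k_{\iota_u\rho}(u,u)$ vanishes on the null cone, so that
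\be
 k_{\iota_u\rho}(u,u)=g(u,u)\,\ell_u(\rho)
\ee
with a three-form $\ell_u$ depending linearly on $u$. The left side vanishes when $\iota_u\rho=0$. Hence $u\wedge\ell_u=0$ for non-null $u$, and by continuity for all $u$. Polarization gives $u\wedge\ell_{f^A}+f^A\wedge\ell_u=0$. Contracting with $f_A$ and summing over $A$ we find
\be
 \ell_u=u\wedge\phi,\qquad \phi=\tfrac14\sum_A\iota_{f_A}\ell_{f^A}
\ee
Thus there is a smooth one-form $\phi$ on the space of the $X^{AB}$ such that
\be
 k_a(u,u)=\phi(a)\,g(u,u)\quad\mbox{whenever}\quad au=0 \label{conf}
\ee

If $K\ne0$, take again $a=f_1\wedge f_2$, $u=f^5$, $v=f^6$. Polarizing (\ref{conf}) on the kernel of $a$ gives $0=\p_aH_g=2\phi(a)H_g$. Since $H_g\ne0$ for a dense set of bases, $\phi=0$.

If $K=0$, note that any $f_1,f_2,f_3$ are annihilated by some non-null $u$. For $a=f_1\wedge f_2$ and $b=f_1\wedge f_3$, eq.\ (\ref{conf}) says that $\phi(a)$ and $\phi(b)$ are the derivatives of $\ln|g(u,u)|$ along $a$ and $b$. Hence $\dd\phi(a,b)=0$, and by $(*)$ we have $\phi=\dd\chi$ locally. Replacing $g$ by ${\rm e}^{-\chi}g$ removes $\phi$ and leaves the surface $H_g=0$ unchanged.

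In both cases we arrive at
\be
 \p_a\,g(u,u)=0\quad\mbox{whenever}\quad au=0 \label{lin}
\ee

\paragraph{Solution of the linear equation}
Equation (\ref{lin}) belongs to the class of first Bernstein--Gelfand--Gelfand equations, whose solutions on flat models are known from representation theory ($^{11}$). The following direct argument suffices for us.

Expand $g(u,u)$ about an arbitrary point, taken as the origin. Let $\gamma(X,u)$ be the Taylor term of degree $r$. It also satisfies (\ref{lin}), so for fixed $u$ it depends on $X$ only through $w=Xu$. Note that $u\cdot w\equiv u_Aw^A=0$. Fix a basis and let $u_j=u(f_j)$. If $u_j\ne0$, the bivector $w\wedge f_j/u_j$ maps $u$ to $w$. Therefore
\be
 \gamma(X,u)=\frac{\Phi_j(u,w)}{u_j^{\,r}},\qquad \Phi_j(u,w)=\gamma(w\wedge f_j,u)
\ee
It follows that $u_2^{\,r}\Phi_1=u_1^{\,r}\Phi_2$ in the integral domain $R={\mathbb R}[u,w]/(u\cdot w)$.

The form $u\cdot w$ stays irreducible at $u_1=0$. So $u_1$ is prime in $R$, and it does not divide $u_2$. Hence $u_1^{\,r}$ divides $\Phi_1$, and $\gamma$ is a polynomial of degree $2-r$ in $u$ and degree $r$ in $w$. For $r=3$ it must vanish. The origin was arbitrary, so $g$ is at most quadratic in $X$. Adding the terms $r=0,1,2$ we obtain
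\be
 g(u,u)=G(Z_u,Z_u),\qquad Z_u=(u,Xu)\in V^*\oplus V \label{G}
\ee
with a constant symmetric form $G$ on $V^*\oplus V$.

Conversely, if $g$ has this form, a shift $X\to X+a$ with $au=av=0$ changes neither $Z_u$ nor $Z_v$, and (\ref{fc}) holds. Wherever $g$ has the signature of $\eta$ we can write $g=h\eta h^T$ and obtain a frame. This proves the second result.

\medskip
{\it A background is consistent if and only if $F=0$ and, locally and after a gauge transformation, there are coordinates $(\sigma,X^{AB})$ in which its constraint surface is (\ref{curved}), with $g$ given by (\ref{G}) for a constant symmetric $12\times12$ matrix $G$. Every $G$ defines a consistent background wherever $g$ has the signature of $\eta$.}
\medskip

The matrix $G$ is determined by $g$ up to a multiple of the form $u\cdot w$, which leaves 77 constants. By (c), at least $77-66=11$ of them cannot be removed by a change of the flat coordinates. For $K=0$ the overall scale of $G$ is immaterial too, and at least 10 remain. Flat Clifford space is the case $G(Z,Z)=\eta(u,u)$.

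\subsection{The unconstrained action with interactions}

Consider any consistent background, and the region $m\ne0$, where $u,v$ are given by (\ref{uv}). There $W$ projects isomorphically onto the four spacetime directions of $V$. So there is a unique $a\in\Lambda^2W$ with $a^{\mu\nu}=X^{\mu\nu}$.

Replace $X$ by $X-a$. This changes neither $Z_u$ nor $Z_v$. It does not change $P(\dd X)$ either, because $P(a)=0$ and $(\dd P)(a)=0$. In the new variables $X^{\mu\nu}=0$, the one-form is $p\cdot\dd x+\pi\cdot\dd\xi-m\,\dd s$, and
\begin{align}
 Z_u&=(p_\mu,\,-m,\,0\,;\ m\xi^\mu,\ p\cdot\xi,\ ms-p\cdot x)\nonumber\\
 Z_v&=(-\pi_\mu/m,\,0,\,1\,;\ x^\mu,\ s-\pi\cdot\xi/m,\ \pi\cdot x/m)
\end{align}
A single constraint remains:
\be
 G(Z_u,Z_v)^2-G(Z_u,Z_u)\,G(Z_v,Z_v)=K \label{last}
\ee
Substitute $s=m\theta$, so that $m\,\dd s=\frac12m^2\dd\theta+\frac12\dd(m^2\theta)$. Then (\ref{last}) is an algebraic equation for $m$, and near a simple root it defines a function $m(x,p,\xi,\pi,\theta)$. Choosing the parametrization $\theta=\Lambda\tau$ we obtain the third result.

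\medskip
{\it In every consistent background, near each simple root $m\neq0$ of (\ref{last}), the polyvector action reduces to the unconstrained action}
\be
 I=\int\dd\tau\Big[p\cdot\dot x+\pi\cdot\dot\xi-\frac\Lambda2\,m^2(x,p,\xi,\pi,\Lambda\tau)\Big] \label{int}
\ee
{\it If $G$ does not involve $w^5$ and $w^6$, the Hamiltonian does not depend on $\tau$.}
\medskip

In flat space (\ref{int}) and (\ref{two}) are the same theory in the gauges $\alpha=0$ and $\alpha=\Lambda\tau S$.

{\it Example}. The Lorentz invariant choice $G(Z,Z)=\eta(u,u)+\beta\,w^\mu w_\mu$, with a constant $\beta$, turns (\ref{last}) into
\be
 \Big(\beta m\,x\cdot\xi-\frac{p\cdot\pi}m\Big)^2-\big(p^2-m^2+\beta m^2\xi^2\big)\Big(\frac{\pi^2}{m^2}-1+\beta x^2\Big)=K
\ee
This equation is invariant under $(\xi,\pi)\to(-\xi,-\pi)$, so the motion preserves $\xi=\pi=0$. In that sector, for $\beta x^2<1$ and $m^2>0$, the Hamiltonian is
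\be
 \frac\Lambda2\,m^2=\frac\Lambda2\Big(p^2-\frac K{1-\beta x^2}\Big)
\ee
For $K\ne0$ it describes a Stueckelberg particle in an invariant potential, which for small $\beta x^2$ is that of a relativistic oscillator.

\section{Conclusion}

Relativistic dynamics follows from the polyvector action without any truncation of the momentum. In every dimension, half of the coordinates of Clifford space are dynamical and the other half are clocks. In spacetime the pseudovector momentum, omitted in the original derivation, supplies the Stueckelberg motions which that derivation could not reach.

Imposing the constraint in every grade has a price, since it excludes minimal coupling to an electromagnetic field. It does allow curved geometries. These form a finite-dimensional family, given by (\ref{G}), and the reduction to an unconstrained action extends to them.

The analysis has been classical. Backgrounds were classified locally, for the algebra of spacetime, and for coupling through a frame and an abelian potential. Backgrounds in higher dimensions, couplings nonlinear in the momentum, and the quantum theory of (\ref{int}) have not been treated.

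\bigskip
\centerline{\bf\large References}

\begin{enumerate}

\item V. Fock, {\it Phys. Z. Sowj.} {\bf 12}, 404 (1937); E. C. G. Stueckelberg, {\it Helv. Phys. Acta} {\bf 14}, 322 (1941); {\bf 14}, 588 (1941); L. P. Horwitz and C. Piron, {\it Helv. Phys. Acta} {\bf 46}, 316 (1973)

\item M. Pav\v si\v c, {\it Clifford Algebra Based Polydimensional Relativity and Relativistic Dynamics}, {\it Found. Phys.} {\bf 31}, 1185 (2001), hep-th/0011216

\item M. Pav\v si\v c, {\it Clifford Algebra, Geometry and Physics}, gr-qc/0210060; {\it Clifford Space as the Arena for Physics}, gr-qc/0211085; {\it Localized Propagating Tachyons in Extended Relativity Theories}, arXiv:1201.5755; C. Castro and M. Pav\v si\v c, {\it Phys. Lett. B} {\bf 539}, 133 (2002)

\item M. Pav\v si\v c, {\it The Landscape of Theoretical Physics: A Global View} (Kluwer, Dordrecht, 2001), gr-qc/0610061

\item I. Rudychev and E. Sezgin, {\it Superparticles, $p$-Form Coordinates and the BPS Condition}, hep-th/9711128

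\item J. Gomis, E. Joung, A. Kleinschmidt and K. Mkrtchyan, {\it Colourful Poincar\'e Symmetry, Gravity and Particle Actions}, arXiv:2105.01686

\item E. Hitzer, J. Helmstetter and R. Ab\l amowicz, {\it Square Roots of $-1$ in Real Clifford Algebras}, arXiv:1204.4576

\item I. Bandos, P. Pasti, D. Sorokin and M. Tonin, {\it Superfield Theories in Tensorial Superspaces and the Dynamics of Higher Spin Fields}, hep-th/0407180

\item A. \v Cap and J. Slov\'ak, {\it Parabolic Geometries I: Background and General Theory} (American Mathematical Society, Providence, 2009), Secs.\ 1.5, 3.1, 3.3 and 4.1. Parts (a) and (b) express the facts that the second cohomology for the spinorial grading of $so(6,6)$ is irreducible and of homogeneity one, and that the harmonic curvature is the complete obstruction to flatness. Part (c) is the Liouville theorem for the flat model. See also B. Kostant, {\it Ann. Math.} {\bf 74}, 329 (1961); T. Ochiai, {\it Trans. Amer. Math. Soc.} {\bf 152}, 159 (1970)

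\item B. S. DeWitt, in {\it Gravitation: An Introduction to Current Research} (Editor L. Witten, Wiley, New York, 1962); C. Rovelli, {\it Class. Quantum Grav.} {\bf 8}, 297 (1991)

\item A. \v Cap, J. Slov\'ak and V. Sou\v cek, {\it Ann. Math.} {\bf 154}, 97 (2001); for related equations in the complex spinorial case see R. P\'u\v cek, {\it Arch. Math. (Brno)} {\bf 53}, 325 (2017)

\end{enumerate}

\end{document}
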